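# Crustal Shifts of the Non-radial Modes of Strange Stars: Bounds and a Cancellation in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin crust has been reported to raise the $f$-mode frequency of a strange quark star by 150–200 Hz. We treat the problem analytically for general crustal equations of state and shear moduli, and find that a shift of this size cannot occur. In the relativistic Cowling approximation we prove an explicit bound that holds even at resonance with a crustal mode. Away from resonance, the leading fractional shift is negative and at most $M_{\rm cr}/2M$ in size, where $M_{\rm cr}$ is the crust mass. This is below 0.1 Hz for a typical star. In full general relativity even this term cancels. The complex frequency of any simple polar mode, which includes its damping rate, changes only at order $(M_{\rm cr}/M)(h/R+v^2)$ away from shear resonances, where $h$ is the crust thickness and $v$ its largest shear speed. A solvable limit puts the remaining $f$-mode shift near 1 mHz.

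## I. Introduction

Gravitational waves from an oscillating compact star could reveal whether it is made of self-bound quark matter. Such a star need not be bare. It may carry a nuclear crust [1] or a crust of strangelets [2], and one must know how much the crust changes the signal.

Vásquez Flores, Hall and Jaikumar [3] studied this question numerically in the relativistic Cowling approximation. They reported that either crust raises the $l=2$ $f$-mode by 150–200 Hz over the whole mass range, and attributed this to a change in the surface boundary condition. They left damping times and the fully relativistic problem open. An earlier Newtonian calculation [4] found a few Hz for thin strangelet crusts and almost 10% for thick ones.

Related work suggests a much weaker effect. A crust hardly changes the static tidal response of a strange star [5]. For a neutron star in full general relativity, Gao et al. [6] find that removing the shear modulus changes the $f$-mode by less than 0.01%. Zhang et al. [7] find that a fluid envelope leaves the $f$-mode of a neutron star essentially unchanged at fixed mass and tidal deformability. They also observe that the Cowling approximation exaggerates small frequency differences. Modes trapped in the crust of a strange star were studied in [8], and a surface-layer model was used for axial modes in [9]. We know of no general bound on the crustal shift of the polar modes of a strange star, and no derivation of its order in the full theory.

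Our aim is to supply both. The first result is a non-perturbative bound within the approximation of [3], which excludes the shift reported there. The second is the exact leading term in that approximation. The third shows that this term is an artifact of freezing the metric. In general relativity, all thin crusts with the same base pressure have the same effect on a mode at first order in their mass.

Sec. II specifies the stellar models and Sec. III the pulsation problem. Sec. IV contains the results and Sec. V the conclusions. The Appendix lists the oscillation equations and proves the thin-layer lemma used in Sec. IV.

## II. Equation of state: core and crust

We set $G=c=1$. The background is static, spherical and unstrained, with

$$ds^2=-e^{2\nu}dt^2+dz^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).$$

A prime denotes $d/dz$, where $z$ is proper radial distance. Let $\rho$ be the energy density, $w=\rho+p$, and $q=r'=\sqrt{1-2m/r}$. The structure equations give

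$$m'=4\pi r^2q\rho,\qquad p'=-wg,\qquad g\equiv\nu'=\frac{m+4\pi r^3p}{qr^2},$$

$$g'=4\pi(\rho+3p)-g^2-2qg/r.\tag{1}$$

The density is piecewise smooth and does not increase outward. With $\Gamma$ the adiabatic index of the perturbations, we assume convective stability:

$$N^2\equiv-g\left(\frac{\rho'}{w}+\frac{wg}{\Gamma p}\right)\ge0 .$$

*Core EoS:* The core is any self-bound fluid for which $\rho$ and $\Gamma p$ are smooth and positive down to $p=0$. Bag models are examples. We fix a bare star of radius $R$ and surface density $\rho_s$.

*Crust EoS:* The crusted star has the same central pressure, and agrees with the bare star out to the radius $r_b$ where $p=P_b$. A subscript $b$ denotes values on the core side of this point. The crust fills $0\le z\le h$ and consists of finitely many solid or fluid layers. Its shear modulus $\mu$ obeys

$$0\le\mu\le v^2w,\qquad \Gamma p+\tfrac43\mu\ge\Gamma_*p,\tag{2}$$

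with $v\le1$ and a fixed $\Gamma_*>0$. We write $\langle X\rangle=P_b^{-1}\int_0^{P_b}X\,dp$ for averages over the crust.

The part of the bare star above $r_b$ is itself a layer of this kind. We call it the *skin*. Comparing the two stars thus means comparing two layers that rest on the same core with the same weight.

*Mass and redshift:* Define

$$\sigma=P_b/g_b,\qquad M_{\rm cr}=4\pi r_b^2q_b\,\sigma .$$

To leading order, $M_{\rm cr}/M=4\pi P_b/g_b^2$. In order estimates we take $R=1$. Then $\sigma=O(h)$, and the skin has thickness $O(\sigma)$.

Across a layer, $r,q,g,\nu$ vary by $O(h)$, so $\int\rho\,dz=\int dp/g-\int p\,dz=\sigma+O(\sigma h)$. Also, $d\nu/dr$ differs from its exterior form by $O(\sigma)$. Hence both stars satisfy

$$M=m_b+M_{\rm cr}+O(\sigma h),\qquad e^{2\nu_b}=1-2M/r_b+O(\sigma h).\tag{3}$$

## III. Pulsation equations

We consider polar perturbations proportional to $Y_{lm}e^{i\omega t}$, with $l\ge2$. Put $L=l(l+1)$, and let $\Omega=\omega e^{-\nu}$ be the local frequency. The variables are:

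- the metric amplitudes $H_0,H_1,H_2,K$;
- the proper radial and horizontal displacements $\xi_r,\xi_h$;
- the Lagrangian change $\Pi$ of the radial pressure, including elastic stress;
- the shear traction $T$.

They obey Eqs. (A1)–(A9). The quantities $H_1,K,\xi_r,\Pi,T$ are continuous at interfaces, so there is no phase conversion there, as in [3]. We have $T=0$ in fluid and $\Pi=T=0$ at the surface. A quasinormal mode is regular at the center, has finite kinetic and elastic energy, and is outgoing at infinity. Its damping time is $1/{\rm Im}\,\omega$.

*Cowling approximation:* Here the metric amplitudes are set to zero [10]. Integrating (A3) and (A4) by parts against a test displacement $\zeta$ gives $a(\xi,\zeta)=\omega^2k(\xi,\zeta)$, where

$$k(\xi,\xi)=\int we^{-\nu}\left(\xi_r^2+L\xi_h^2\right)r^2dz,$$

$$a(\xi,\xi)=\int e^\nu\left[\frac{\delta p^2}{\Gamma p}+wN^2\xi_r^2\right]r^2dz+\sum_j e^\nu gr^2(\rho^--\rho^+)\,\xi_r^2+E(\xi,\xi),\tag{4}$$

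$$E(\xi,\xi)=\int e^\nu\mu\left[\tfrac43\left(A-\tfrac12B\right)^2+LS^2+L(L-2)\frac{\xi_h^2}{r^2}\right]r^2dz .$$

The strains $A,B,S$ are defined in (A1), and $\delta p=wg\xi_r-\Gamma p(A+B)$. The sum runs over density jumps, including the surface.

Every term in (4) is non-negative. The squared frequencies are the spectrum of the non-negative self-adjoint operator associated with $a$ in the inner product $k$.

*Shear detuning:* Let $\mathcal T$ be the operator defined by the form $\int_0^h r\mu|V'|^2dz$ in $L^2(rw\,dz)$, with free ends. It describes shear waves travelling vertically in the crust. For a bare mode $\omega_0$, with local frequency $\Omega_0$ at $r_b$, define

$$d=\inf_{t\in{\rm spec}\,\mathcal T}\frac{|t-\Omega_0^2|}{t+|\Omega_0|^2},\qquad \eta=\frac hR+v^2.\tag{5}$$

Always $d\le1$, and a fluid crust has $d=1$. Below, $C$, $c$, $\kappa$ and the constants in $O(\cdot)$ depend only on the bare star, the chosen mode and $\Gamma_*$.

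## IV. Analytical results

### A. A bound that holds at resonance

In the Cowling approximation, let $\omega_c>0$ be a mode frequency of the core alone, with $\Pi=0$ at $r_b$. Sec. IV C shows that this is almost exactly the bare frequency. In the crust, with $\Omega=\omega_ce^{-\nu}$, define

$$x=\frac{\Omega^2r}{g},\qquad\gamma=gr,\qquad\chi=\frac{4\pi r(\rho+3p)}{g},\qquad D=x-\frac Lx+4q+\gamma-\chi,$$

$$\mathcal S=3\left(2q-\frac Lx\right)^2+\frac{L(L-2)}{x^2}+L\left[1+\frac{\chi+\gamma-6q+L/x}{x}\right]^2.$$

Continue the core eigenfunction into the crust, keeping $\xi_r$ continuous, by

$$\xi_h=\xi_r/x,\qquad r\xi_r'=(L/x-2q)\,\xi_r.\tag{6}$$

This imitates the classical surface gravity wave, which involves no compression. Let $\Theta=e^\nu r\xi_r^2/(e^\nu r\xi_r^2)_b$, so that $r\Theta'/\Theta=\gamma-3q+2L/x$. Finally set

$$\epsilon=\frac{P_b}{w_b\gamma_b},\qquad \delta=\sqrt\epsilon\left[\left\langle\frac{\Theta D^2}{x}\right\rangle^{1/2}+v\left\langle\frac{\Theta\mathcal S}{\gamma}\right\rangle^{1/2}\right].\tag{7}$$

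Evaluating $\delta$ does not require the core eigenfunction.

**Theorem 1.** *If $\delta<1$, the Cowling spectrum of the crusted star contains a frequency $\omega$ with*

$$|\omega/\omega_c-1|\le1-\sqrt{1-\delta}.\tag{8}$$

*Moreover, in the mode expansion of the continued displacement, frequencies with $|\omega/\omega_c-1|>\Delta$ carry at most a fraction $\delta^2/[\Delta(2-\Delta)]^2$ of $k(\xi,\xi)$, for any $0<\Delta\le1$.*

*Proof.* We use a residual estimate, in the spirit of Kato [11]. Normalize $k(\xi,\xi)=1$. The energy identity for the core alone has non-negative bulk terms and the boundary term $(e^\nu r^2\delta p\,\xi_r)_b$, with $\delta p_b=(wg\xi_r)_b$. Therefore

$$(e^\nu wgr^2\xi_r^2)_b\le\omega_c^2.\tag{9}$$

The high density at the edge of a self-bound core thus limits the amplitude there.

In the crust, (6) gives $A+B=0$. The Lagrangian change of the fluid pressure vanishes there, and it also vanishes on the core side of $r_b$. No interface terms arise. The fluid part of (A4) holds exactly. By (1), the fluid part of (A3) leaves the residual $-w(g/r)D\xi_r$. Hence

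$$a(\xi,\zeta)-\omega_c^2k(\xi,\zeta)=-\int_0^h e^\nu w\,\frac gr\,D\,\xi_r\zeta_r\,r^2dz+E(\xi,\zeta).$$

Equations (1) and (6) also give $E(\xi,\xi)=\int_0^h e^\nu\mu\,\mathcal S\,\xi_r^2\,dz$.

Apply the Cauchy–Schwarz inequality to both terms. Use $w\,dz=-dp/g$, the bound (9), and $E(\zeta,\zeta)\le a(\zeta,\zeta)$. With $\mathcal A$ the operator of $a/\omega_c^2$, the result is

$$\left|\omega_c^{-2}a(\xi,\zeta)-k(\xi,\zeta)\right|\le\alpha\|\zeta\|_k+\beta\|\mathcal A^{1/2}\zeta\|_k,\tag{10}$$

where $\alpha$ and $\beta$ are the two terms of $\delta$ in (7). If either vanishes, replace it by a small positive number and take the limit at the end.

Choose $\zeta=(\mathcal A-1)(\alpha+\beta\mathcal A)^{-1}\xi$, and let $P$ be the spectral probability measure of $\xi$. The left side of (10) becomes

$$I=\int\frac{(t-1)^2}{\alpha+\beta t}\,dP(t).$$

The right side is at most $\sqrt{\alpha+\beta}\,\big(\alpha\|\zeta\|_k^2+\beta\|\mathcal A^{1/2}\zeta\|_k^2\big)^{1/2}=\sqrt{\delta I}$. So $I\le\delta$, and

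$$\int\frac{(t-1)^2}{\max(1,t)}\,dP(t)\le\delta^2.$$

The integrand exceeds $[\Delta(2-\Delta)]^2$ whenever $|\sqrt t-1|>\Delta$, which proves the second claim. For $\Delta(2-\Delta)=\delta$, the measure cannot lie entirely in that region. This proves (8). ∎

*Application.* We take $l=2$ and round values representative of the models in [3]:

$$m_b=1.4M_\odot,\quad r_b=11\ {\rm km},\quad w_b=200\ {\rm MeV/fm^3},\quad \omega_c/2\pi=2.3\ {\rm kHz}.$$

For the base pressures in Table I and any crust ending below $r=11.5$ km,

$$1.85\le x\le2.2,\quad0.78\le q\le0.81,\quad0.22\le\gamma\le0.24,\quad0\le\chi\le2.$$

These intervals give $\Theta\le1.3$, $|D|\le2.96$ and $\mathcal S\le28$. Thus

$$\delta\le(2.5+13v)\left(\frac{P_b}{47.5\ {\rm MeV/fm^3}}\right)^{1/2}.\tag{11}$$

For a strangelet crust, $P_b=\mu_e^4/12\pi^2$ with $\mu_e\le m_s^2/4\mu_q$ [2,3]. Table I covers the three parameter sets tabulated in [3], and a nuclear crust reaching neutron drip.

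| Crust ($m_s,\mu_q$ in MeV) | $P_b$ (MeV/fm³) | Bound, $v=0.1$ | Bound, $v=1$ | $fM_{\rm cr}/2M$ |
|---|---|---|---|---|
| Strangelet (100, 280) | $7.0\times10^{-6}$ | 1.7 Hz | 6.9 Hz | 0.3 mHz |
| Strangelet (150, 290) | $1.6\times10^{-4}$ | 8.1 Hz | 33 Hz | 7 mHz |
| Strangelet (200, 300) | $1.4\times10^{-3}$ | 24 Hz | 99 Hz | 57 mHz |
| Nuclear | $4.9\times10^{-4}$ | 15 Hz | 58 Hz | 20 mHz |

*Table I. Worst-case bounds on the $f$-mode shift, evaluated from (8) and (11). The last column bounds the leading non-resonant shift of Theorem 2.*

The largest shear modulus tabulated in [3] corresponds to $v\approx0.09$ at quark-matter density. Even with $v$ equal to the speed of light, no entry reaches 150 Hz.

Relabelling the modes does not help. For $v=0.1$, all modes displaced by more than 150 Hz together carry less than 3% of the continued $f$-mode in every row, and less than $2\times10^{-4}$ in the first.

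### B. The crust as a junction condition

Let $y=(H_1,K,\xi_r)$. Let $H_1^{\rm ext},K^{\rm ext}$ denote the exterior vacuum perturbation continued inward to $r_b$.

**Lemma.** *Suppose $\eta\le\kappa d$ and $|\Omega_b-\Omega_0|\le cd$, with $\kappa$ and $c$ small enough. For each $y_b$, the crust equations have a unique solution with $T=0$ at the base and $\Pi=T=0$ at the top. It is analytic in $\Omega_b$. Up to errors $O(\sigma\eta/d)|y_b|$,*

$$
\begin{aligned}
\Pi_b={}&-\sigma\Big[\Big(\Omega^2+g^2+\frac{4qg}r\Big)\xi_r-\frac{Lg}{r}U+\frac12\Big(\frac qr-g\Big)H_0\\
&\qquad+\frac12\Big(3g-\frac qr\Big)K+\frac q2\Big(\frac L{2r}+r\Omega^2\Big)H_1\Big],\\
K^{\rm ext}-K={}&8\pi\sigma\xi_r,\\
H_1^{\rm ext}-H_1={}&\frac{4\pi\sigma}{q}\,(rH_1-4U).
\end{aligned}\tag{12}
$$

*All quantities are evaluated at $r_b$. Here $U=(g\xi_r-H_0/2)/(\Omega^2r)$, and $H_0$ is given by (A9) with $p=\Pi=T=0$.*

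*In the Cowling approximation, with the same error,*

$$\Pi_b=-\sigma\left[\Omega^2+g^2+\frac{4qg}r-\frac{Lg^2}{\Omega^2r^2}-4\pi\langle\rho\rangle\right]\xi_r.\tag{13}$$

The proof is in the Appendix. In both theories $\Pi_b=O(\sigma)$. The core therefore keeps an almost free surface, however the pressure goes to zero above it. The change of boundary condition invoked in [3] does not take place.

The two theories differ in one respect. Equation (13) depends on the density of the layer, whereas (12) depends on the layer only through $\sigma$. The reason is that the perturbed gravitational field adds $4\pi w\xi_r$ to the background term $-g'\xi_r$ in the radial force. By (1),

$$4\pi w-g'=g^2+2qg/r-8\pi p,\tag{14}$$

and the density drops out. The Cowling approximation keeps only one of the two cancelling terms.

### C. The leading shift in the Cowling approximation

For a bare mode with $\omega_0>0$, let

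$$W=\frac{\rho_s\,(e^\nu gr^2\xi_r^2)_{r=R}}{\omega_0^2\,k(\xi,\xi)}$$

be the share of the surface term in its potential energy. By (4), $W\le1$. Also $W>0$, because $\xi_r=\Pi=0$ at the surface would force the solution to vanish.

**Theorem 2.** *If $\eta\le\kappa d$, the crusted star has a Cowling mode with*

$$\frac{\omega-\omega_0}{\omega_0}=-\frac W2\,\frac{M_{\rm cr}}M\left(1-\frac{\langle\rho\rangle}{\rho_s}\right)+O\!\left(\frac{M_{\rm cr}}M\,\frac\eta d\right).\tag{15}$$

*Proof.* Use $\Omega_b$ as the spectral parameter, so that the core equations are the same for both stars. By (3), converting back to $\omega$ costs only $O(\sigma h)$. For two regular core solutions, Green's identity reads

$$(\tilde\omega^2-\omega^2)\,k_{\rm core}(\xi,\tilde\xi)=\left[e^\nu r^2(\xi_r\tilde\Pi-\Pi\tilde\xi_r)\right]_b.\tag{16}$$

Thus the core value of $\Pi/\xi_r$ has a positive derivative with respect to frequency near $\Omega_0$. A mode occurs where this value equals that of the layer, which is continuous and $O(\sigma)$. Since $\sigma\le C\kappa d$, there is a solution with $\Omega_b-\Omega_0=O(\sigma)$ inside the range of the Lemma.

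Apply (13) to the crust and to the skin, for which $\langle\rho\rangle=\rho_s+O(\sigma)$. The values of $\Pi_b/\xi_r$ for the two modes differ by

$$-4\pi\sigma(\rho_s-\langle\rho\rangle)+O(\sigma\eta/d).$$

Insert this in (16) and use $4\pi\sigma/g_b=M_{\rm cr}/M+O(\sigma^2)$. ∎

At leading order a light crust *lowers* the frequency, and its shear modulus plays no role.

The same argument compares the skin with the condition $\Pi_b=0$. It gives $\omega_0/\omega_c-1=-W\epsilon D_b/2+O(\sigma^2)$. The leading term is at most about 0.1 Hz for the entries of Table I, which justifies the use of $\omega_c$ there.

### D. Frequencies and damping times in general relativity

The regular core solutions form a two-dimensional space that depends analytically on frequency [12]. The surface condition and the outgoing-wave condition give a $2\times2$ determinant whose zeros are the modes. A mode is *simple* if its zero is simple.

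**Theorem 3.** *Let $\omega_0$ be a simple polar quasinormal mode of the bare star, with ${\rm Re}\,\omega_0>0$. If $\eta\le\kappa d$, the crusted star has exactly one mode within a distance $cd$ of $\omega_0$, and*

$$\frac{|\omega-\omega_0|}{|\omega_0|}\le\frac Cd\,\frac{M_{\rm cr}}M\left(\frac hR+v^2\right).\tag{17}$$

*Proof.* Again use $\Omega_b$ as the parameter, with one basis of core solutions for both stars. For either layer, a mode must satisfy two linear conditions:

1. The core value of $\Pi_b$ equals the value that the layer assigns to $y_b$.
2. The pair $(H_1^{\rm ext},K^{\rm ext})$ is outgoing.

Call the resulting determinants $\mathcal F_{\rm skin}$ and $\mathcal F_{\rm crust}$.

The outgoing condition depends analytically on $\omega$ and smoothly on $M$. At equal $\Omega_b$, these agree between the two stars to $O(\sigma h)$, by (3). The junction conditions (12) are identical for the two layers. Therefore

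$$|\mathcal F_{\rm crust}-\mathcal F_{\rm skin}|\le C\sigma\eta/d\qquad\text{for }|\Omega_b-\Omega_0|\le cd.$$

The function $\mathcal F_{\rm skin}$ vanishes exactly at $\Omega_0$. As $P_b\to0$, it converges uniformly on a fixed disc to the usual bare determinant, whose zero is simple. Hence $|\mathcal F_{\rm skin}|\ge c'|\Omega_b-\Omega_0|$ on a fixed disc, with $c'>0$ independent of small $P_b$.

Apply Rouché's theorem on the circles of radii $C'\sigma\eta/d$ and $cd$, with $C'>C/c'$. The first lies inside the second because $\sigma\eta/d^2=O(\kappa^2)$. Each encloses exactly one zero of $\mathcal F_{\rm crust}$. Converting to $\omega$ with (3) gives (17). ∎

The theorem covers the $f$-mode and each simple $p$-mode. It bounds the complex frequency, so the damping time also has no term of first order in $M_{\rm cr}/M$.

Equation (5) implies $d\ge|{\rm Im}\,\omega_0|/|\omega_0|$. For a damped mode and small enough $\eta$, the cancellation therefore persists at a shear resonance, though with a large constant.

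By (3), the masses of the two stars differ by $O(\sigma h)$. Theorems 2 and 3 thus also hold for stars compared at equal mass, away from extrema of the mass along the bare sequence.

### E. A solvable limit

To see the size of the remaining term, take the $l=2$ mode of a Newtonian incompressible core of density $\rho_0$, with perturbed self-gravity included. In units $M=R=1$, the core has $\xi_r=r$, $\xi_h=r/2$ and $\omega_0^2=4/5$. Outside it, $g=r^{-2}$ and $\delta\Phi=-\tfrac35r^{-3}$.

To first order in its density, a fluid crust moves in this field according to

$$\xi_r'=-B-\frac{\Pi}{\Gamma p},\qquad\omega_0^2r\xi_h=g\xi_r+\delta\Phi+\frac\Pi\rho,$$

$$\Pi'=\rho\left[(\omega_0^2-g')\xi_r+gB-\delta\Phi'\right].$$

Up to $O(h^2)$, the solution is $\xi_r=2\xi_h=1+z$ and $B=-1$, with

$$\Pi'/\rho=\tfrac45(1+z)+2(1-2z)-(1-2z)-\tfrac95(1-4z)=6z.$$

So $\Pi_b=-6\sigma\langle z\rangle$. The potential that the crust induces in the core is proportional to $\int\rho r^{-2}(\xi_r-2\xi_h)\,dz=O(\sigma h^2)$.

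The core requires $\Pi_b=\rho_0(\omega^2/2-2/5)$. Using $M_{\rm cr}/M=3\sigma/\rho_0$, we find

$$\frac{\omega-\omega_0}{\omega_0}=-\frac52\,\frac{M_{\rm cr}}M\,\frac{\langle z\rangle}R+O(\sigma h^2+\sigma^2).\tag{18}$$

The order $\sigma h$ in (17) is thus attained in this limit. For a nuclear crust with $M_{\rm cr}/M\approx2\times10^{-5}$ and $\langle z\rangle/R\approx0.01$, a 2 kHz mode moves by about 1 mHz.

## V. Conclusions

The 150–200 Hz increase reported in [3] is incompatible with the Cowling equations for stars and crusts with the parameters of Table I. This holds with or without resonances. We have not identified the origin of the numerical discrepancy, and our analysis does not bear on the hadronic-star results of [3].

Away from resonance, the leading Cowling shift is negative and below 0.1 Hz. In general relativity it cancels through Eq. (14), for frequencies and damping times alike. The remainder estimated from (18) is about a thousand times smaller than the $f$-mode linewidth of roughly 1.3 Hz [7]. Away from resonance, the $f$-mode is therefore not a useful test for a thin crust, and bare-star templates should serve for crusted stars. The additional modes that live in the crust [8] are a more promising signature.

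Theorem 1 has explicit constants. Theorems 2 and 3 are asymptotic: their constants are uniform over the crusts of Sec. II, but we have not evaluated them. The millihertz figure comes from the Newtonian limit and is an estimate for a relativistic star. Rotation, magnetic fields, viscosity and thick crystalline quark layers are not covered.

## Appendix

### 1. Oscillation equations

In Regge–Wheeler gauge, omitting the factor $Y_{lm}e^{i\omega t}$,

$$\delta g_{tt}=e^{2\nu}H_0,\quad\delta g_{tr}=i\omega rH_1,\quad\delta g_{rr}=H_2/q^2,\quad\delta g_{\theta\theta}=\frac{\delta g_{\varphi\varphi}}{\sin^2\theta}=r^2K.$$

The displacement is $\xi_rY_{lm}\hat{\mathbf r}+\xi_h\,r\nabla Y_{lm}$. The strains and stresses are

$$A=\xi_r'+\tfrac12H_2,\qquad B=\frac{2q\xi_r-L\xi_h}{r}+K,\qquad S=r\Big(\frac{\xi_h}r\Big)'+\frac{\xi_r}r,\tag{A1}$$

$$Z=\tfrac43\mu\left(A-\tfrac12B\right),\qquad T=\mu S,\qquad\Pi=-\Gamma p(A+B)-Z.\tag{A2}$$

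Momentum conservation gives

$$\Pi'+g\Pi=w\left[(\Omega^2-g')\xi_r+gB+\tfrac12gH_2+\tfrac12H_0'+qr\Omega^2H_1\right]+\frac{3qZ-LT}r,\tag{A3}$$

$$T'+\Big(g+\frac{3q}r\Big)T=-w\Omega^2\xi_h+\frac wr\left(g\xi_r-\tfrac12H_0\right)+\frac{\Pi+\frac32Z}{r}+\frac{(L-2)\mu\xi_h}{r^2}.\tag{A4}$$

With $n=(L-2)/2$, the Einstein equations give

$$qrH_1'=H_2+K-\left[1+4\pi r^2(p-\rho)\right]H_1-16\pi wr\xi_h,\tag{A5}$$

$$rK'=q\left(H_2+\tfrac12LH_1\right)-(q-rg)K+8\pi wr\xi_r,\tag{A6}$$

$$H_0'=K'-qr\Omega^2H_1-(g-q/r)H_0-(g+q/r)H_2-16\pi rT,\tag{A7}$$

$$H_2=H_0+32\pi\mu r\xi_h,\tag{A8}$$

$$\frac{3m+nr+4\pi r^3p}{r^3}H_0=8\pi\Pi-16\pi qT+\Big(q^2\Omega^2-\frac{Lqg}{2r}\Big)H_1+\Big(\frac n{r^2}-\Omega^2+\frac{qg}r-g^2\Big)K.\tag{A9}$$

These are the standard equations for an unstrained elastic star [6,13], written in proper variables. For $\mu=0$ they reduce to those of Lindblom and Detweiler [12] under

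$$(H_0,H_1,K)=-r^l(H_0,H_1,K)_{\rm LD},\quad(\xi_r,\xi_h)=r^{l-1}(W,-V)_{\rm LD},\quad\Pi=-r^le^{-\nu}X_{\rm LD}.$$

Substituting (A6), (A7) and (14) into (A3) gives

$$
\begin{aligned}
\Pi'+g\Pi=w\Big[&\Big(\Omega^2+g^2+\frac{2qg}r-8\pi p\Big)\xi_r+gB+\frac12\Big(\frac qr-g\Big)(H_0-K)\\
&+\frac q2\Big(\frac L{2r}+r\Omega^2\Big)H_1-8\pi rT\Big]+\frac{3qZ-LT}r .
\end{aligned}\tag{A10}
$$

The full system uses (A10) in place of (A3) and (A7). The Cowling system is (A1)–(A4) with all metric amplitudes zero.

### 2. Proof of the Lemma

*Norms.* Let $s(z)=\int_z^hw\,dz'$. Then $p$ is comparable to $s$, and $s(0)=\sigma(1+O(h))$. Since $w$ does not increase outward, $s\le wh$. Define $\|f\|^2=s(0)^{-1}\int_0^hw|f|^2dz$. We have

$$\Big\|\int_0^zf\Big\|\le h\|f\|,\qquad\Big\|\frac1s\int_z^hwf\Big\|\le2\|f\|.\tag{A11}$$

The first follows from the monotonicity of $w$ and Cauchy–Schwarz. The second is Hardy's inequality in the variable $s$.

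*Structure of the equations.* Put $V=\xi_h/r$ and $\psi=(\Pi,T)/s$. Solving (A2) gives

$$A=-\frac{\Pi+(\Gamma p-\frac23\mu)B}{\Gamma p+\frac43\mu},\qquad Z=-\frac{4\mu}3\,\frac{\Pi+\frac32\Gamma pB}{\Gamma p+\frac43\mu}.$$

By (2), $|A|\le C|\psi|+|B|$ and $|Z|\le w\,(h|\psi|+2v^2|B|)$.

Eliminate $H_0$ and $H_2$ using (A8) and (A9). The remaining equations are linear, with right-hand sides bounded by

$$|y'|\le C(|y|+|V|+|\psi|),\qquad|(\Pi,T)'|\le Cw\,(|y|+|V|+h|\psi|).\tag{A12}$$

For a finite-energy solution, Gronwall's inequality from the surface and (A11) show that $\|\psi\|$ is finite.

Equation (A4) has the form

$$T'+\Omega_b^2rwV=wF,\qquad T=\mu(rV'+\xi_r/r),$$

where $F$ is linear in the unknowns and $|F|\le C(|y|+\eta|V|+h|\psi|)$. Together with the zero-traction conditions, this is equivalent to

$$\int r\left(\mu V'\bar\phi'-\Omega_b^2wV\bar\phi\right)dz=-\int wF\bar\phi\,dz-\int\frac{\mu\xi_r}{r}\bar\phi'\,dz\tag{A13}$$

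for all $\phi$ in the form domain of $\mathcal T$.

For $|\Omega_b-\Omega_0|\le cd$, the ratio in (5), evaluated at $\Omega_b$, is at least $d/2$. Given $F$ and $\xi_r$, the spectral theorem therefore provides a unique solution of (A13), with

$$\|V\|\le\frac Cd\,(\|F\|+v\|\xi_r\|).$$

*Existence and uniqueness.* Define an affine map $(y,V,\psi)\mapsto(\hat y,\hat V,\hat\psi)$ as follows. Integrate the equation for $y$ upward from $y_b$. Solve (A13) for $\hat V$. Integrate the equations for $(\Pi,T)$ downward from zero. In each step, use the old variables on the right-hand side.

At a fixed point, the integrated $T$ and $\mu(rV'+\xi_r/r)$ have the same derivative and vanish at the top, so they agree. Fixed points are therefore exactly the required solutions.

By (A11)–(A13), the linear part of the map satisfies

$$
\begin{aligned}
\|\hat y\|&\le Ch\,(\|y\|+\|V\|+\|\psi\|),\\
\|\hat V\|&\le(C/d)\,(\|y\|+\eta\|V\|+h\|\psi\|),\\
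\|\hat\psi\|&\le C\,(\|y\|+\|V\|+h\|\psi\|).
\end{aligned}
$$

Use the norm $\|y\|+c_1d\|V\|+c_2d\|\psi\|$. Choose $c_1$ small, then $c_2\ll c_1$, then $\kappa\ll c_2$. Since $h\le\eta\le\kappa d$, the linear part has norm at most $1/2$.

The fixed point is thus unique, and it is analytic in $\Omega_b$ because the iteration converges uniformly. For $|y_b|=1$ it obeys

$$\|y\|\le C,\qquad\|V\|+\|\psi\|\le C/d,\qquad\|y-y_b\|\le Ch/d.\tag{A14}$$

*The pressure condition.* Integrate (A4) across the layer. The term $T'$ drops out because $T$ vanishes at both ends. Use (A14) and $\int w|f|\,dz\le s(0)\|f\|$. All terms containing $\Pi$, $T$, $Z$ or $\mu$ contribute $O(\sigma\eta/d)$. Replacing $y$ and the continuous background coefficients by their base values costs the same order. Hence

$$\int_0^hw\xi_h\,dz=\sigma U+O(\sigma\eta/d).\tag{A15}$$

Integrating (A10) in the same way and using (A15) gives the first equation of (12).

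In the Cowling case we integrate (A3) instead. The term $4\pi\rho$ in $g'$ cannot be replaced by its base value. It enters through $\int w\rho\,dz=\sigma\langle\rho\rangle+O(\sigma h)$, which gives (13).

*The metric conditions.* Write (A5) and (A6), with $r$ as the independent variable, as the vacuum system of mass $M$ for $u=(H_1,K)$ plus sources. Gronwall's inequality and (A14) give $\sup|u|\le C$.

Within the layer, $m$, $p$ and $\nu$ differ from their exterior forms by $O(\sigma)$. These differences contribute $O(\sigma h)$ after integration. The sources containing $\Pi$, $T$ or $\mu$ contribute $O(\sigma\eta/d)$. The remaining sources, per unit proper length, are

$$\frac{4\pi w}{q}(rH_1-4\xi_h)\quad\text{for }H_1,\qquad 8\pi w\xi_r\quad\text{for }K.$$

The vacuum propagator across the layer is $1+O(h)$. Variation of constants, with (A14) and (A15), gives the last two equations of (12). ∎
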